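\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Mn}{\operatorname{M}_n}
\newcommand{\Aut}{\mathbf{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\bS}{\mathbf{S}}

\begin{document}

\title[Fixed algebras of arbitrary actions]
{Fixed algebras of arbitrary group actions on central simple algebras}
\author{Claude}
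\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the fixed algebra for every action of a group on a central simple algebra of degree $n$, in any characteristic, and classify the algebras that occur. For large $n$ we find the exact maximal number of moduli of such a fixed algebra.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a central simple algebra of degree $n$ with center $K$, let $G$ be a group acting on $A$ by ring automorphisms, and set $F=K^G$. The problem considered here is to determine the $F$-algebra $A^G$.

Reichstein and Vonessen \cite{rv} solved this problem under four hypotheses. The field $K$ is finitely generated over an algebraically closed field $k$ of characteristic zero. The group $G$ is linear algebraic. The action is \emph{geometric}, i.e., it comes from a $G\times\PGL_n$-variety $X$. Finally, it is \emph{tame}, i.e., for general $x\in X$ the projection of $\Stab_{G\times\PGL_n}(x)$ to $\PGL_n$ is conjugate to one subgroup $S$. Their main result \cite[Theorem 1.1]{rv} says that $A^G/F$ is then a form of the $k$-algebra $\Mn^S$. They also show that geometric actions need not be tame \cite[Proposition 5.1]{rv}.

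In this paper we remove all four hypotheses. It turns out that $A^G$ need not be a form of any $k$-algebra, and for large $n$ we determine exactly how many additional parameters may be required.

For the first theorem, let $L$ be the function field of the $\PGL_n$-torsor over $K$ attached to $A$. It carries commuting actions of $G$ and $\PGL_n$. For a geometric action $L=k(X)$; see Section~\ref{sect.space}.

\begin{thm}\label{thm.main}
Let an arbitrary group $G$ act on a central simple algebra $A/K$ of degree $n$, and let $F=K^G$.
\begin{enumerate}
\item[(a)] $L^G$ is, equivariantly, the function field of a unique homogeneous $\PGL_n$-space $Y$ over $F$.
\item[(b)] Let $\Omega/F$ be a field extension and $y\in Y(\Omega)$ a point with scheme-theoretic stabilizer $S_y$. Then
\[ A^G\otimes_F\Omega\simeq\Mn(\Omega)^{S_y}. \]
Such a point exists over a finite separable extension of $F$.
\item[(c)] Multiplication gives an isomorphism $A^G\otimes_FK\simeq A^{\bS}$, where $\bS$ is a closed subgroup scheme of $\Aut_K(A)$ which becomes conjugate to the groups $S_y$ over an algebraic closure of $K$.
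\item[(d)] Suppose that the action is geometric. Let $x\in X(\Omega)$ be a geometric generic point and $y$ its image in $Y$. Then $S_y$ is the scheme-theoretic projection of $\Stab_{G\times\PGL_n}(x)$ to $\PGL_n$. For a tame action in characteristic zero, $S_y$ is conjugate to $S_\Omega$.
\end{enumerate}
\end{thm}

We call $Y$ the \emph{associated homogeneous space}. Parts (b) and (d) contain \cite[Theorem 1.1]{rv}. For rational covariants with values in a module on which the general stabilizers act trivially, statements related to (b) are due to Reichstein \cite[Lemma 7.4]{reichstein} and, for separable actions in any characteristic, to Domokos \cite{domokos}. The idea behind $\bS$ is Tannakian \cite{deligne}: it is an analogue of Katz's intrinsic Galois group of a differential equation \cite{katz}. We construct it directly.

The second theorem solves the inverse problem. We say that $B/F$ is a \emph{fixed algebra in degree $n$} if it is isomorphic to $A^G/K^G$ for some action as above. Let $F_s$ be a separable closure of $F$.

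\begin{thm}\label{thm.inverse}
Let $B$ be a finite-dimensional algebra over any field $F$. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $B/F$ is a fixed algebra in degree $n$.
\item[(b)] $B$ is isomorphic to the algebra of equivariant morphisms $Y\to\Mn$, for some homogeneous $\PGL_n$-space $Y$ over $F$.
\item[(c)] There is a faithful representation $\rho\colon B\otimes_FF_s\to\Mn(F_s)$ which is isomorphic to all of its Galois conjugates and whose image equals its own double centralizer.
\end{enumerate}
Every homogeneous $\PGL_n$-space over $F$ is associated to some action. If $F$ is finitely generated over an algebraically closed field, one can take a geometric action of $\PGL_n$.
\end{thm}

The twisted forms of $\PGL_n/S$ are classified by $H^1(F,N/S)$, where $N$ is the normalizer of $S$. Thus Theorem~\ref{thm.inverse} extends the cohomological description of tame fixed algebras in \cite[Theorem 1.3]{rv}.

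Now fix an algebraically closed field $k$, of any characteristic, and let $F\supset k$. Define the \emph{number of moduli} $\nu(B)$ of $B/F$ as the least value of $\trdeg_kk'$ such that
\[ B\otimes_F\Omega\simeq B_0\otimes_{k'}\Omega \]
for some extension $\Omega/F$, some field $k\subset k'\subset\Omega$ and some $k'$-algebra $B_0$. For tame actions in characteristic zero, $\nu(A^G)=0$. Let $\nu(n)$ be the maximum of $\nu(B)$ over all $F\supset k$ and all fixed algebras $B/F$ in degree $n$. Put
\[ M(n)=\max_{\substack{p+q=n-1\\ p,q\ge1}}(q-1)(p^2-q-1)=\frac{4}{27}n^3-n^2+O(n). \]

\begin{thm}\label{thm.moduli}
\begin{enumerate}
\item[(a)] $\nu(n)=0$ if and only if $n\le3$.
\item[(b)] There is an absolute constant $n_0$ such that $\nu(n)=M(n)$ for all $n\ge n_0$. This value is attained by a geometric action of $\PGL_n$. Every fixed algebra attaining it is a form of an $n$-dimensional local algebra whose radical has cube zero.
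\end{enumerate}
\end{thm}

Some restriction on $n$ is needed in (b), since $M(4)=0$. We do not compute $n_0$, nor the values $\nu(n)$ for $4\le n<n_0$.

The closest earlier result is Neretin's theorem \cite{neretin} that complex associative algebras of \emph{dimension} $n$ depend on $\frac4{27}n^3+O(n^{8/3})$ parameters. Blackburn and McLean \cite{bm} proved the analogue for finite rings, with error term $O(n^{5/2})$. These results do not give the order of growth of $\nu(n)$, because a fixed algebra in degree $n$ can have dimension up to $n^2$. The obvious bound, the dimension of a Grassmannian of subspaces of $\Mn$, has order $n^4$. Our lower bound uses the classical algebras with radical of cube zero; see \cite{neretin} and the history in \cite{bm}. The upper bound is the main work of this paper. It follows Sims \cite{sims} in first fixing a small set of elements which controls the others.

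The paper is organized as follows. We construct $Y$ in Section~\ref{sect.space} and prove Theorems~\ref{thm.main} and~\ref{thm.inverse} in Sections~\ref{sect.main} and~\ref{sect.inverse}. Section~\ref{sect.wild} contains the examples giving the lower bounds in Theorem~\ref{thm.moduli}. The upper bounds occupy Sections~\ref{sect.pairs}--\ref{sect.exact}.

\subsection*{Notation and Terminology}
Algebras and their homomorphisms are unital. We write $\Gamma$ for $\PGL_n$ over $F$, acting on $\Mn$ by conjugation, and $\Mor_\Gamma$ for equivariant morphisms. A \emph{homogeneous space} is a nonempty, separated, geometrically reduced $\Gamma$-scheme of finite type over $F$ whose geometric points form one orbit. It is smooth, but it need not have an $F$-point. Stabilizers, and invariants of group schemes, are understood scheme-theoretically. All estimates $O(\cdot)$ and $o(\cdot)$ are uniform in the fields and algebras involved.

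\section{The homogeneous space associated to an action}\label{sect.space}

Let $X_A$ be the affine $F$-scheme whose points in a commutative $F$-algebra $R$ are the $F$-algebra homomorphisms $x\colon A\to\Mn(R)$ that send $K$ to scalars. Restriction to $K$ makes $X_A$ a $K$-scheme. By the Skolem--Noether theorem it is a left torsor under $\Gamma_K$ and a right torsor under $\Aut_K(A)$. Its function field is $L$. The group $G$ acts on $X_A$ by $x\mapsto x\circ g^{-1}$, commuting with $\Gamma$. By descent, evaluation gives a $G$-equivariant isomorphism
\begin{equation}\label{e.A}
A\simeq\Mor_\Gamma(X_A,\Mn).
\end{equation}

The action is \emph{geometric} if $G$ is the group of points of a linear algebraic group over an algebraically closed field $k\subset F$, and $L=k(X)$ for an irreducible $G\times\PGL_n$-variety $X$, compatibly with both actions. In characteristic zero this is the notion used in \cite{rv}.

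Let $Z$ be a separated $\Gamma$-scheme of finite type over $F$. We call an $F$-morphism $X_A\to Z$ \emph{admissible} if it is $\Gamma$-equivariant and $G$-invariant.

\begin{lem}\label{lem.orbit}
Every admissible morphism $f\colon X_A\to Z$ factors through a $\Gamma$-stable locally closed subscheme of $Z$ which is a homogeneous space.
\end{lem}

\begin{proof}
We recall that, for an $F$-vector space $W$, every $G$-stable $K$-subspace of $W\otimes_FK$ is defined over $F$. Indeed, it is the graph of a linear map $W_1\otimes_FK\to W_2\otimes_FK$ for some decomposition $W=W_1\oplus W_2$, and the matrix of this map is fixed by $G$. Applying this to ideals, we see that every $G$-stable closed subscheme of $Z_K$ descends to $Z$.

The induced morphism $X_A\to Z_K$ is $G$-equivariant. Let $O$ be its set-theoretic image and $\overline O$ its scheme-theoretic image. Both commute with field extension, and over an algebraic closure of $K$ our morphism is an orbit map. Hence $O$ is open in $\overline O$ and is a homogeneous space over $K$. The closed subschemes $\overline O$ and $(\overline O\setminus O)_{\rm red}$ are $G$-stable. Therefore $O=Y_K$ for a locally closed subscheme $Y\subset Z$. The required properties of $Y$ hold over $K$, and so they hold over $F$.
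\end{proof}

Suppose that $f\colon X_A\to Y$ is admissible and $Y$ is homogeneous. Let $\bS(f)\subset\Aut_K(A)$ be the subgroup scheme of elements leaving $f$ invariant. A point $x\in X_A(\Omega)$ identifies $A\otimes_K\Omega$ with $\Mn(\Omega)$, the group $\Aut_K(A)_\Omega$ with $\Gamma_\Omega$, and $\bS(f)_\Omega$ with $S_{f(x)}$. In particular, $\bS(f)$ is closed and $Y_K=X_A/\bS(f)$.

\begin{prop}\label{prop.universal}
There are a homogeneous space $Y$ and an admissible morphism $\pi\colon X_A\to Y$ such that every admissible morphism $X_A\to Z$ is the composition of $\pi$ with a unique equivariant morphism $Y\to Z$.
\end{prop}

\begin{proof}
Admissible morphisms to homogeneous spaces exist, for example $X_A\to\Spec F$. Since $\Aut_K(A)$ is noetherian, we may choose one, $\pi\colon X_A\to Y$, with $\bS(\pi)$ minimal.

Let $f\colon X_A\to Z$ be admissible. By Lemma~\ref{lem.orbit}, $(\pi,f)$ defines a morphism $\pi'$ to a homogeneous space $Y'\subset Y\times Z$. We have $\bS(\pi')\subset\bS(\pi)$, so these groups are equal. Thus the projection $Y'\to Y$ is an isomorphism over $K$, and hence over $F$. Composing its inverse with $Y'\to Z$ gives the factorization. It is unique because $\pi$ is faithfully flat.
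\end{proof}

\section{Proof of Theorem~\ref{thm.main}}\label{sect.main}

Let $\pi\colon X_A\to Y$ be as in Proposition~\ref{prop.universal}, and set $\bS=\bS(\pi)$.

\smallskip
(a) The morphism $\pi$ embeds $F(Y)$ in $L^G$. Conversely, let $\varphi\in L^G$, and let $x\in X_A(L)$ be the generic point. Define $\varphi_x\in L(\Gamma)$ by $\varphi_x(\gamma)=\varphi(\gamma x)$. This function is regular at $1$, with value $\varphi$. Choose a finite-dimensional subspace $W\subset F[\Gamma]$, stable under right translations, such that
\[ N=\{(u,w)\in W_L\oplus W_L \mid u=\varphi_xw\} \]
is nonzero. Then $N$ is an $L$-point of a Grassmannian $Z$ of subspaces of $W\oplus W$, that is, a rational map $X_A\dashrightarrow Z$.

This map is $G$-invariant because $\varphi$ is. It is $\Gamma$-equivariant because $\varphi_{\delta x}(\gamma)=\varphi_x(\gamma\delta)$. Its domain of definition is therefore $\Gamma$-stable, so it is all of the torsor $X_A$. By Proposition~\ref{prop.universal} the map factors through $Y$, which means that $N$ is defined over $F(Y)$. Taking a nonzero $(u,w)\in N$ defined over $F(Y)$, we get $\varphi_x=u/w\in F(Y)(\Gamma)$. Evaluating at $1$ gives $\varphi\in F(Y)$.

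Uniqueness holds because an equivariant birational map between homogeneous spaces is an isomorphism.

\smallskip
(b) By \eqref{e.A} and Proposition~\ref{prop.universal},
\begin{equation}\label{e.fixed}
A^G\simeq\Mor_\Gamma(Y,\Mn).
\end{equation}
Global sections and invariants commute with field extension, and $Y_\Omega\simeq\Gamma_\Omega/S_y$. Hence evaluation at $y$ gives
\[ A^G\otimes_F\Omega\simeq\Mor_{\Gamma_\Omega}(\Gamma_\Omega/S_y,\Mn)\simeq\Mn(\Omega)^{S_y}. \]
Being smooth and nonempty, $Y$ has a point over a finite separable extension.

\smallskip
(c) In the same way, $A^G\otimes_FK\simeq\Mor_\Gamma(Y_K,\Mn)=\Mor_\Gamma(X_A/\bS,\Mn)=A^{\bS}$.

\smallskip
(d) Here $F$ is finitely generated over $k$. Spread $Y$ out to a $\PGL_n$-variety $\mathcal Y$ over $k$. By (a), $k(\mathcal Y)=k(X)^G$. Replace $X$ by the domain of definition of $X\dashrightarrow\mathcal Y$, which is stable under both groups. The projection of $\Stab_{G\times\PGL_n}(x)$ clearly lies in $S_y$.

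A field is separable over the fixed field of any group of automorphisms, so the fiber $X_y$ is reduced. By Rosenlicht's theorem \cite[Theorem 2]{rosenlicht}, the fibers of $X\to\mathcal Y$ on a suitable dense open subset are the $G$-orbits. Hence the orbit $O=G_\Omega x$ is a dense open subscheme of $X_y$. The group scheme $S_y$ acts on $X_y$ and commutes with $G$, so it preserves $O$. The orbit map $G_\Omega\to O$ is faithfully flat. Thus for every point $\gamma$ of $S_y$ with values in an $\Omega$-algebra there is, fppf-locally, a point $g$ of $G$ with $g\gamma x=x$. This proves the first assertion.

In characteristic zero all these group schemes are reduced. Tameness says that the projected stabilizer is conjugate to $S$ at every $k$-point of a dense open subset. By the Lefschetz principle the same holds at every $\Omega$-point of that subset, in particular at $x$. \qed

\section{Proof of Theorem~\ref{thm.inverse}}\label{sect.inverse}

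We first realize a given homogeneous space $Y$. Let $K=F_s(Y)$, and view $A=\Mn(K)$ as the algebra of rational maps $Y_{F_s}\dashrightarrow\Mn$. Let
\[ G=\Gamma(F_s)\rtimes\Gal(F_s/F), \]
where the Galois group acts on coefficients and $(\gamma a)(y)=\gamma\,a(\gamma^{-1}y)\,\gamma^{-1}$. Since $\Gamma(F_s)$ is dense in $\Gamma$, we have $K^G=F$.

Here $L=F_s(\Gamma\times Y)$, the point $(h,y)$ corresponding to the homomorphism $a\mapsto h\,a(y)h^{-1}$. An element $\gamma\in\Gamma(F_s)\subset G$ sends $(h,y)$ to $(h\gamma^{-1},\gamma y)$. In the coordinates $(h,hy)$ it acts on the first factor only. Therefore $L^G=F(Y)$, and the associated homogeneous space is $Y$.

If $F$ is finitely generated over an algebraically closed field $k$, then $\PGL_n(k)$ is already dense in $\Gamma$. We may then take $K=F(Y)$ and $G=\PGL_n(k)$. This action is geometric, with $X=\PGL_n\times\mathcal Y$ for a model $\mathcal Y$ of $Y$ over $k$. It is the construction of \cite[Lemma 5.2]{rv}.

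Together with \eqref{e.fixed}, this proves (a) $\Longleftrightarrow$ (b) and the last two assertions of the theorem.

\smallskip
(b) $\Longrightarrow$ (c): Choose $y\in Y(F_s)$ and let $\rho$ be evaluation at $y$. As in Section~\ref{sect.main}, it is faithful with image $\Mn(F_s)^{S_y}$. Its Galois conjugates are the evaluations at the conjugates of $y$. They are isomorphic to $\rho$ over an algebraic closure, and hence over $F_s$ by the Noether--Deuring theorem.

Let $S^*\subset\GL_n$ be the preimage of $S_y$. Write the universal point of $S^*$ as $\sum u_i\otimes\varphi_i$, with $u_i\in\Mn(F_s)$ and linearly independent $\varphi_i\in F_s[S^*]$. Then $\Mn(F_s)^{S_y}$ is the centralizer of the $u_i$. Every centralizer equals its own double centralizer.

\smallskip
(c) $\Longrightarrow$ (b): Let $Z$ be the $F$-scheme of algebra homomorphisms $B\to\Mn$. The orbit of $\rho\in Z(F_s)$ is Galois-stable, so it descends to a homogeneous space $Y\subset Z$. Evaluation gives a homomorphism $B\to\Mor_\Gamma(Y,\Mn)$, which over $F_s$ becomes
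\[ \rho\colon B\otimes_FF_s\longrightarrow\Mn(F_s)^{S_\rho}. \]
Let $C'$ be the centralizer of the image of $\rho$. The preimage of $S_\rho$ in $\GL_n$ is the unit group of $C'$, which is open and dense in $C'$. So $\Mn(F_s)^{S_\rho}$ is the centralizer of $C'$. By hypothesis this is the image of $\rho$. \qed

\begin{remark}
The scheme structure of $S_y$ cannot be ignored. In positive characteristic take $F=k$ and $Y=\PGL_n/S$, where $S$ is the Frobenius kernel. We obtain a geometric action for which $S$ has only one point. However, $S$ has the same Lie algebra as $\PGL_n$, so $A^G=k$.
\end{remark}

\section{Examples of wild fixed algebras}\label{sect.wild}

The regular representation satisfies condition (c) of Theorem~\ref{thm.inverse}. Hence every $n$-dimensional algebra over a finitely generated extension $F/k$ is the fixed algebra of a geometric action of $\PGL_n$ in degree $n$.

\begin{prop}\label{prop.lower}
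For every $n\ge4$ there is such an algebra $B$ with $\nu(B)\ge1$. For large $n$ there is one with $\nu(B)\ge M(n)$.
\end{prop}

\begin{proof}
Let $\mu\colon F^p\times F^p\to F^q$ be a bilinear map whose image spans $F^q$. Let $B_\mu=F\oplus F^p\oplus F^q$ be the local algebra in whose radical $J=F^p\oplus F^q$ the only nonzero products are those given by $\mu$. We recover $\mu$ as the product $J/J^2\times J/J^2\to J^2$. So if $B_\mu\times F^j$ is a form of an algebra over an algebraically closed field $k'$, then over some $\Omega$ the map $\mu$ is equivalent under $\GL_p\times\GL_q$ to a map defined over $k'$.

First take $F=k(t)$, $p=2$, $q=1$, and let $\mu$ have matrix $N=\left(\begin{smallmatrix}0&1\\t&0\end{smallmatrix}\right)$. The number $\tr(N^{-1}N^{\mathsf T})=t+t^{-1}$ is invariant under $\GL_2\times\GL_1$, so it lies in $k'$. Thus $\nu(B_\mu\times F^{n-4})\ge1$.

Next choose $p,q$ attaining $M(n)$, and let the $p^2q$ coefficients of $\mu$ be independent variables generating $F$ over $k$. The group $\GL_p\times\GL_q$ acts through a quotient of dimension $p^2+q^2-1$. Hence $\trdeg_kk'\ge p^2q-(p^2+q^2-1)=M(n)$.
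\end{proof}

\section{Centralizer pairs}\label{sect.pairs}

From now on $\Omega$ is an algebraically closed extension of $k$, and $V$ is an $n$-dimensional $\Omega$-vector space. A \emph{centralizer pair} is a pair of subalgebras $C,C'\subset\End(V)$, each of which is the centralizer of the other. Let $\tau$ be the least transcendence degree over $k$ of a field over which $C$, or equivalently $C'$, is defined in some basis of $V$. It does not change if we interchange $C$ and $C'$ or transpose both.

By Theorem~\ref{thm.inverse}(c), for every fixed algebra $B/F$ in degree $n$ there is a centralizer pair over the algebraic closure $\Omega$ of $F$ with
\begin{equation}\label{e.nutau}
B\otimes_F\Omega\simeq C,\qquad\text{and hence}\qquad\nu(B)\le\tau.
\end{equation}

We will use the following elementary fact twice: in a linear space of maps of rank at most one, either all images lie in one line, or all kernels contain one hyperplane.

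\begin{lem}\label{lem.small}
If $n\le3$, then $\tau=0$.
\end{lem}

\begin{proof}
Suppose that one of the two algebras, say $C'$, contains a matrix $z$ with a cyclic vector. Then $C\subset\Omega[z]$, so $\dim C\le2$ or $C=\Omega[z]$. In either case $C$ is generated by one matrix, and it is defined over $k$ in a Jordan basis.

Otherwise we may assume that $n=3$ and that every element of $C$ is a scalar plus a matrix of rank at most one. Let $R$ be the set of elements of $C$ of rank at most one, and let $x,y\in R$, $s\in\Omega$. Write $x+sy=c+z$ with $c\in\Omega$ and $z\in R$. If $c\ne0$, then $x/c$, $sy/c$, $-z/c$ have rank at most one and sum to the identity. They are then idempotents of rank one, and $\tr x=s\tr y\ne0$. This happens for at most one $s$. Since $R$ is closed, it follows that $R$ is a linear space. So $R=W\otimes W'$ for subspaces $W\subset V$, $W'\subset V^*$. In a basis adapted to $W$ and $W'^\perp$, the algebra $C=\Omega+R$ is defined over $k$.
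\end{proof}

To bound $\tau$ in general, we choose a basis of $V$ and enlarge a subfield $k'\subset\Omega$ step by step, starting from $k$. A vector, map or subspace is \emph{known} if it is defined over the current field $k'$. The \emph{cost} of a step is the increase in $\trdeg_kk'$. We use the following rules without further comment.
\begin{itemize}
\item The solution set of a system of known linear equations is known. Known points are dense in a known subspace.
\item A point of a known affine space of dimension $d$ costs at most $d$.
\item A subspace of dimension or codimension at most $d$ in a known $N$-dimensional space costs at most $dN$.
\item A matrix of size at most $n\times n$ and rank at most $d$ costs at most $2dn$.
\end{itemize}

\begin{lem}\label{lem.form}
A bilinear form on an $m$-dimensional $\Omega$-vector space costs at most $m$ in a suitable basis.
\end{lem}

\begin{proof}
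By \cite[Theorem 2.1]{hs}, over an algebraically closed field of any characteristic, every square matrix is congruent to a direct sum of blocks of two kinds. Blocks of the first kind have entries in the prime field. Blocks of the second kind are $\left(\begin{smallmatrix}0&I\\ N&0\end{smallmatrix}\right)$, where $N$ is a Jordan block.
\end{proof}

The next lemma supplies our small controlling sets. Its proof is a second-order version of Flanders' argument \cite{flanders} for spaces of matrices of bounded rank. Products of subspaces always denote linear spans.

\begin{lem}\label{lem.key}
Let $J\subset\End(V)$ be any subspace. Then $J=D+J_0$ and $V=E+V_0$ for subspaces such that
\[ \dim D,\ \dim E\le\sqrt n+1\qquad\text{and}\qquad J_0V_0\subset DE. \]
\end{lem}

\begin{proof}
Put $s=\lfloor\sqrt n\rfloor+1$. Choose $x_1,\dots,x_s\in J$ and $e_1,\dots,e_s\in V$ maximizing the rank $r$ of
\[ \Phi\colon\Omega^{s\times s}\to V,\qquad\Phi(\kappa)=\sum_{i,j}\kappa_{ij}x_ie_j. \]
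Let $D$ and $E$ be their spans, so that $\Phi$ has image $DE$. As $s^2>n$, there is a nonzero $\kappa\in\ker\Phi$. After renumbering and scaling, $\kappa_{11}=1$. Fix a complement $N$ to $\ker\Phi$.

Given $a\in J$ and $v\in V$, replace $x_1$ by $x_1+\alpha a$ and $e_1$ by $e_1+\beta v$, where $\alpha,\beta$ are variables. Then $\Phi$ becomes $\Phi+\alpha\Phi_a+\beta\Phi^v+\alpha\beta\Theta$, where
\[ \Phi_a(\eta)=a\sum_j\eta_{1j}e_j,\qquad\Phi^v(\eta)=\sum_i\eta_{i1}x_iv,\qquad\Theta(\eta)=\eta_{11}av. \]
By maximality the new map has rank $r$ over $\Omega(\alpha,\beta)$. Its restriction to $N$ has an $r\times r$ minor which is a unit in $\Omega[[\alpha,\beta]]$. By Cramer's rule, its kernel contains a power series
\[ \kappa+\alpha\eta+\beta\zeta+\alpha\beta\theta+\cdots \]
whose coefficients other than $\kappa$ lie in $N$.

Comparing linear terms gives $\Phi(\eta)=-\Phi_a(\kappa)$ and $\Phi(\zeta)=-\Phi^v(\kappa)$. Since $\Phi$ is injective on $N$, $\eta$ is a linear function of $a$ alone, and $\zeta$ is a linear function of $v$ alone. Set $x(a)=\sum_i\eta_{i1}x_i\in D$ and $e(v)=\sum_j\zeta_{1j}e_j\in E$. The coefficient of $\alpha\beta$ gives $av+a\,e(v)+x(a)v\in DE$, so
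\[ (a+x(a))(v+e(v))\in DE. \]
Take for $J_0$ and $V_0$ the images of $a\mapsto a+x(a)$ and $v\mapsto v+e(v)$.
\end{proof}

\section{An asymptotic estimate}\label{sect.asymptotic}

Let $(C,C')$ be a centralizer pair. Choose Wedderburn decompositions $C=C_s\oplus J$ and $C'=C'_s\oplus J'$, where $J,J'$ are the radicals. Set
\[ Q=\{v\in V\mid Jv=J'v=0\},\quad\bar V=V/Q,\quad q=\dim Q,\quad m=n-q. \]
Both algebras preserve $Q$, and a bar denotes the induced action on $\bar V$. Endomorphisms act on $V^*$ on the right, so $Q^\perp=V^*J+V^*J'$. Let $g$ be the least number of elements $z_i\in J$ with $\sum z_i\bar V=J\bar V$, and define $g'$ in the same way for $J'$.

\begin{prop}\label{prop.asymptotic}
Suppose that $\tau\ge M(n)$. After transposing the pair if necessary,
\[ q=\frac n3+o(n)\qquad\text{and}\qquad g,g'\ge m-O(\sqrt n). \]
\end{prop}

\begin{proof}
\textbf{Step 1.} We begin with data of total cost $O(n^{5/2})$. Fix any basis of $V$. Apply Lemma~\ref{lem.key} to each of $J$, $J'$, acting on each of $V$, $V^*$. Intersect the large subspaces obtained, add the small ones, and enlarge the latter to contain complements. This gives
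\[ J=D+J_0,\quad J'=D'+J'_0,\quad V=E+V_0,\quad V^*=\Lambda+\Lambda_0, \]
where $D,D',E,\Lambda$ have dimension $O(\sqrt n)$ and
\[ J_0V_0\subset DE,\quad J'_0V_0\subset D'E,\quad\Lambda_0J_0\subset T,\quad\Lambda_0J'_0\subset T'. \]
Here $T=\Lambda D$ and $T'=\Lambda D'$. In particular,
\begin{equation}\label{e.control}
J_0V\subset JE,\quad J'_0V\subset J'E,\quad V^*J_0\subset\Lambda J,\quad V^*J'_0\subset\Lambda J'.
\end{equation}
Put $t=\dim T$ and $t'=\dim T'$. Interchanging $C$ and $C'$ if necessary, we have $t\le t'\le m$.

Let $U$ consist of a basis of $D$ and $2n$ general elements of $J_0$. Define $U'\subset J'$ similarly. In this proof $a$ ranges over $U$, $b$ over $U'$, and $e,\lambda$ over fixed bases of $E,\Lambda$.

Given finitely many linear maps from $J$ to spaces of dimension at most $2n$, the image of $U$ under each of them spans the image of $J$, by generality. So we may assume that the vectors $ae$ span $JE$ and the covectors $\lambda a$ span $\Lambda J$. We may also assume that $U$ and $J$ have the same centralizer. Indeed, for a fixed matrix $z$, the $(i,j)$-entry of $xz-zx$ depends linearly on the $i$th row and $j$th column of $x$ only. We arrange the same properties for $U'$.

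Make known $C_s,C'_s,Q,V_0,\Lambda_0$, the bases of $D,D',E,\Lambda$, and all $ae$, $be$, $\lambda a$, $\lambda b$. This costs $O(n^{5/2})$. Each $a$ now has the following properties.
\begin{enumerate}
\item[(i)] Its action on $V^*$ is known modulo $T$.
\item[(ii)] Its action on $V^*$ is known on $T'$.
\item[(iii)] Its action on $V$ is known modulo $DE$.
\end{enumerate}
For (i), either $a$ is known, or it is known on $\Lambda$ and maps $\Lambda_0$ into $T$. The proof of (iii) is the same. For (ii), use $(\lambda x')a=(\lambda a)x'$ for $x'\in D'$. The elements $b$ have the same properties, with primed and unprimed spaces interchanged.

\smallskip
\textbf{Step 2.} We claim that $C'$ is known as soon as all $abe$ and all $\lambda ab$ are known. Fix $a$ and consider the $z\in\End(V)$ which commute with $C'_s$ and $D'$ and satisfy
\[ z(be)=abe,\qquad(\lambda b)z=\lambda ab\qquad\text{for all }b,e,\lambda. \]
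They form a known affine space containing $a$. For any such $z$ we have $(z-a)J'E=0$ and $\Lambda J'(z-a)=0$. By \eqref{e.control}, $z-a$ annihilates $J'_0$ on both sides. So $z-a$ commutes with $C'=C'_s+D'+J'_0$, and $z\in C$.

The union of $C_s$ and these affine spaces thus lies in $C$ and contains $C_s\cup U$. Its centralizer is therefore $C'$, and the claim follows.

\smallskip
\textbf{Step 3.} We make the covectors $\lambda ab$ known, at cost at most $(m-t)(m-t')t$. The known spaces $\Lambda J$ and $\Lambda J'$ lie in $Q^\perp$, which has dimension $m$. Choose at most $m-t$ elements $a_i\in U$ with $\Lambda J=T+\sum\Lambda a_i$. By (i) and (ii), making one $a_i$ known on $\Lambda J'$ costs at most $(m-t')t$. Once this is done for all $i$, the covectors $(\lambda a_i)b=(\lambda b)a_i$ are known. Since $b$ is also known on $T$, it is known on $\Lambda J$, as required.

\smallskip
\textbf{Step 4.} We make the vectors $abe$ known, at further cost at most $qtt'$. Call a known covector $\xi$ \emph{good} if all the numbers $\xi abe$ are known.

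Any known $\xi$ can be made good at cost at most $tt'$. Indeed, choose at most $t'$ elements $a_i\in U$ such that every covector in $T'$ vanishing on $\sum a_iE$ vanishes on $JE$. By (i), each $\xi a_i$ costs at most $t$. Then the numbers $(\xi b)(a_ie)=(\xi a_i)(be)$ are known. As $\xi b$ is known modulo $T'$, it is now known on $JE$. So $\xi$ is good.

Do this for $q$ known covectors spanning a complement to $Q^\perp$. Let $R$ be the span of all good covectors. For $a_1\in U$ and $b_1\in U'$, the identities
\[ (\lambda a_1)abe=(\lambda a_1b)(ae),\qquad(\lambda b_1)abe=(\lambda ab_1)(be) \]
and Step 3 show that $R\supset\Lambda J+\Lambda J'$. Next let $\xi$ be good and $x\in D$ be known. Then $(\xi x)abe=\xi b(xae)$. The vector $xae\in JE$ is known, so it is a $k'$-linear combination of the spanning vectors of $JE$ from Step 1. Hence $\xi x$ is good. Thus $RD\subset R$, and likewise $RD'\subset R$.

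By \eqref{e.control}, $R$ is stable under $J$ and $J'$. Moreover $V^*=R+V^*J+V^*J'$, and all sufficiently long products of elements of $J+J'$ vanish. Therefore $R=V^*$, and all $abe$ are known.

\smallskip
\textbf{Step 5.} We have proved that $\tau\le\Psi+O(n^{5/2})$, where
\[ \Psi=(m-t)(m-t')t+(n-m)tt',\qquad0\le t\le t'\le m\le n. \]
The function $\Psi$ is affine in $t'$. At $t'=m$ it equals $(n-m)tm\le(n-m)m^2$. At $t'=t>0$ it is strictly convex in $m\in[t,n]$, with end values $(n-t)t^2$ and $(n-t)^2t$. Hence $\Psi\le\frac4{27}n^3$ on this real region, with equality only at
\[ (m,t,t')=\Bigl(n,\frac n3,\frac n3\Bigr)\qquad\text{and}\qquad(m,t,t')=\Bigl(\frac{2n}3,\frac{2n}3,\frac{2n}3\Bigr). \]
Since $\tau\ge M(n)$, homogeneity and compactness show that $(m,t,t')$ is within $o(n)$ of one of these points. The same applies to the transposed pair, for which $DE$ and $D'E$ play the roles of $T$ and $T'$.

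Suppose that both pairs are near the first point. By (i) and (iii), any one $a\in U$ can be made known at cost at most $t\dim DE=n^2/9+o(n^2)$. Step 3 involves at most $m-t$ such elements, so it costs at most $\frac2{27}n^3+o(n^3)$. Step 4 costs $o(n^3)$. For large $n$ this contradicts $\tau\ge M(n)$.

After transposing if necessary, we are therefore near the second point. So $q=n/3+o(n)$ and $u:=m-t=o(n)$. Now
\[ \Psi\le u^2n+qm(m-u)\le\tfrac4{27}n^3-u(qm-un), \]
and $qm-un=\frac29n^2+o(n^2)$. Hence $u=O(\sqrt n)$.

\smallskip
\textbf{Step 6.} To bound $g$ we count again, starting from the end of Step 1. The spaces $T,T'$ have codimension at most $u$ in $Q^\perp=\bar V^*$. By (ii), all $\bar a$ and $\bar b$ can be made known at total cost $O(n^2u)=O(n^{5/2})$.

Any one $z\in J$ costs at most $qm+O(n^{3/2})$. Indeed, the covectors $\lambda z$ cost $O(n^{3/2})$. After that $z$ is known on $T'$, which has codimension at most $q+u$ in $V^*$, and $V^*z\subset Q^\perp$.

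Make known elements $z_1,\dots,z_g\in J$ with $\sum z_i\bar V=J\bar V$. Since $z_i$ and $b$ kill $Q$ and $\bar b$ is known, $bz_i=z_ib$ is known. So $b$ is known on $Q+JV$. As $\bar a$ is known, so is $ba$. Step 2 now gives
\[ \tau\le gqm+O(n^{5/2}). \]
But $\tau\ge M(n)\ge qm^2-O(n^2)$. Hence $g\ge m-O(\sqrt n)$. The same argument applies to $g'$.
\end{proof}

\section{Proof of Theorem~\ref{thm.moduli}}\label{sect.exact}

Part (a) follows from \eqref{e.nutau}, Lemma~\ref{lem.small} and Proposition~\ref{prop.lower}. Part (b) follows from \eqref{e.nutau}, Proposition~\ref{prop.lower} and the next result.

\begin{prop}\label{prop.exact}
Let $n$ be sufficiently large, and let $(C,C')$ be a centralizer pair with $\tau\ge M(n)$. Then $\tau=M(n)$, and $C$ and $C'$ are $n$-dimensional local algebras whose radicals have cube zero.
\end{prop}

\begin{proof}
The assertion is invariant under transposition, so we may assume the conclusions of Proposition~\ref{prop.asymptotic}. Put $p=m-1=2n/3+o(n)$. By nilpotency $J\bar V+J'\bar V\ne\bar V$, so $g\le\dim J\bar V\le p$ and $g'\le\dim J'\bar V\le p$. We may assume $g\le g'$. Set
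\[ d=p-g=O(\sqrt n). \]
Since $(q-1)p-q^2=n^2/9+o(n^2)$, for large $n$ we have
\begin{equation}\label{e.gap}
M(n)-(q-1)p(p-r)\ge(q-1)pr-q^2\ge\frac{rn^2}{10}\qquad(r\ge1).
\end{equation}
From now on $a$ and $b$ denote arbitrary elements of $J$ and $J'$.

\smallskip
\textbf{Step 1.} We describe data that determine the pair. The algebra $C_s\otimes C'_s$ is semisimple, so $Q$ has a complement stable under it. We identify this complement with $\bar V$, and write $\pr\colon V\to Q$ for the projection. Each of $C_s,C'_s$ is a scalar extension of a product of matrix algebras over $k$. Such a product is generated by two elements, and we fix such generators. Every $C_s\otimes C'_s$-module has a basis in which the four generators have entries in $k$. Choose such a basis of $Q$.

Define a trilinear map $f\colon\bar J\times\bar J'\times\bar V\to Q$ by
\[ f(\bar a,\bar b,w)=\pr(abw). \]
It is well defined because $abw=a(\bar bw)=b(\bar aw)$. We claim:
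\begin{equation}\label{e.data}
\text{if $C_s$, $C'_s$, $\bar J$, $\bar J'$ and $f$ are known, then $C$ is known.}
\end{equation}
Consider the $z\in\End(V)$ which kill $Q$, commute with $C'_s$, and satisfy $\bar z\in\bar J$ and $\pr(z(\bar bw))=f(\bar z,\bar b,w)$ for all $b,w$. They form a known space $\tilde J\supset J$. Given $z\in\tilde J$, choose $a$ with $\bar a=\bar z$. Then $z-a$ has image in $Q$ and kills $Q+J'V$, so it annihilates $J'$ on both sides. It also commutes with $C'_s$. Hence $z\in C$, and $C=C_s+\tilde J$ is known.

\smallskip
\textbf{Step 2.} We determine the shape of $\bar J$. Choose $z_1,z_2,\ldots\in J$, for as long as possible, so that each $z_i\bar V$ has dimension at least two modulo the sum of the preceding ones. Let $H=\sum z_i\bar V$. At most $\frac12\dim H$ elements were chosen, and at most $p-\dim H$ more are needed to obtain $J\bar V$. Thus $g\le p-\frac12\dim H$, that is, $\dim H\le2d$.

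Every element of $J$ induces a map $\bar V\to\bar V/H$ of rank at most one. The images do not lie in one line, since $\dim J\bar V\ge p-d$. So there is a nonzero $\phi\in\bar V^*$ with $\bar J\ker\phi\subset H$. In the same way we obtain $H'$ and $\phi'$ for $J'$, with $\dim H'\le2d$. Choose $v\in\bar V$ and rescale $\phi,\phi'$ so that $\phi(v)=\phi'(v)=1$. Then for $w\in\bar V$,
\begin{equation}\label{e.rankone}
\bar aw\equiv\phi(w)\,\bar av\pmod H,\qquad\bar bw\equiv\phi'(w)\,\bar bv\pmod{H'}.
\end{equation}
In particular, $\bar a$ and $\bar b$ have rank at most $2d+1$. Put $P=\bar Jv$ and $P'=\bar J'v$. We have $P+H=J\bar V$ and $P'+H'=J'\bar V$, so $P$ and $P'$ have codimension at most $3d+1$ in $\bar V$. For $c\in C$, the identity $\bar c\bar bv=\bar b\bar cv$ gives
\begin{equation}\label{e.scalar}
\bar cy\equiv\phi'(\bar cv)\,y\pmod{H'}\qquad(y\in P').
\end{equation}
The symmetric statement holds for $C'$.

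\smallskip
\textbf{Step 3.} We show that $d=0$. Assume $d\ge1$, and let $f_1,\dots,f_q$ be the coordinates of $f$. The vector $abv$ depends only on $(\bar av,\bar bv)$. So $f_1(\cdot,\cdot,v)$ is a bilinear form on $P\times P'$. Extend it to $\bar V\times\bar V$. By Lemma~\ref{lem.form}, we can choose the basis of $\bar V$ and make this form known at cost at most $n$.

Make $v,\phi,\phi',H,H',P,P'$ known, at cost $O(nd)$. By \eqref{e.scalar}, each of the four generators acts on $\bar V$ as a scalar plus a map of rank $O(d)$. So $C_s$ and $C'_s$ cost $O(nd)$.

Next consider the bilinear map
\[ \bar\mu\colon P\times P'\to\bar V,\qquad\bar\mu(\bar av,\bar bv)=\bar a\bar bv. \]
By \eqref{e.rankone} it is known modulo $H$. The covectors $\xi c$, with $\xi\in V^*$ and $c\in J\cup J'$, span $Q^\perp=\bar V^*$. Choose $\dim H$ of them which restrict to a basis of $H^*$, and make them known. Each form $(\xi c)\circ\bar\mu$ has rank at most $2d+1$. Indeed, if $c\in J$, then $\xi cabv=\xi b(cav)$ vanishes whenever $\bar av\in\ker\bar c$. The case $c\in J'$ is symmetric. Hence $\bar\mu$ costs $O(nd^2)$.

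Now $\bar J$ lies in the known space of all $z\in\End(\bar V)$ with
\[ zv\in P,\qquad z(\ker\phi)\subset H,\qquad zy=\bar\mu(zv,y)\quad(y\in P'). \]
An element of this space with $zv=0$ kills $P'$ and has image in $H$. So the space has dimension at most $\dim P+8d^2=O(n)$, while $\dim\bar J\ge\dim P$. Thus $\bar J$ costs $O(nd^2)$, and so does $\bar J'$.

It remains to make $f$ known. By density we can choose $a_1,\dots,a_g\in J$ such that the $\bar a_j$ are known and $\sum a_j\bar V=J\bar V$. Let $\alpha_{ij}$ be the $i$th coordinate of $\pr\circ a_j$, restricted to $J'\bar V$. The forms $\alpha_{i1},\dots,\alpha_{ig}$ determine $f_i$ by known linear equations. Indeed, $b(\bar a_jw)=a_j(\bar bw)$, so they determine the $i$th coordinate of $\pr\circ b$ on $J\bar V$.

For $i\ge2$ these forms cost at most $gp$. For $i=1$ they are already known on $P'$, so they cost at most $2dg$. By \eqref{e.data},
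\[ \tau\le(q-1)p(p-d)+O(nd^2). \]
Since $nd^2=O(n^{3/2}d)$, inequality \eqref{e.gap} gives $\tau<M(n)$ for large $n$. This is a contradiction.

\smallskip
\textbf{Step 4.} We reduce to a space of bilinear forms. Since $d=0$, we have $H=H'=0$, and $P=J\bar V$ and $P'=J'\bar V$ are hyperplanes in $\bar V$. Their sum is a proper subspace, so $P=P'$. As the maps in \eqref{e.rankone} are nilpotent, $\phi=\phi'$ has kernel $P$. Thus $\bar J=\bar J'$ is the space of all maps $\bar V/P\to P$, and
\[ f(\bar a,\bar b,w)=\phi(w)\,\mu(\bar av,\bar bv), \]
where $\mu\colon P\times P\to Q$ is given by $\mu(\bar av,\bar bv)=abv$.

By \eqref{e.scalar}, $C_s$ acts on $P$ and on $\bar V/P$ by the same character. Being semisimple, it acts on $\bar V$ by that character. Let $Q_1$ be the span of the image of $\mu$. The identity $c(abv)=b(cav)$, for $c\in C_s$, shows that $C_s$ acts on $Q_1$ by the same character. The corresponding statements hold for $C'_s$.

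We now choose a new basis of $V$. It consists of $v$, any basis of $P$, any basis of $Q_1$, and a basis of a stable complement to $Q_1$ in $Q$ in which the four generators are defined over $k$. In this basis $C_s,C'_s,\bar J,\bar J'$ are defined over $k$. Let $\mathcal F$ be the space of bilinear forms on $P$ spanned by the coordinates of $\mu$. Every basis of $\mathcal F$ is the list of coordinates of $\mu$ in some basis of $Q_1$. By \eqref{e.data}, $\tau$ is at most the cost of $\mathcal F$ in any basis of $P$.

If $\dim\mathcal F<q$, apply Lemma~\ref{lem.form} to one member of a basis of $\mathcal F$. This gives $\tau\le n+(q-2)p^2$. That is less than $M(n)$, because $M(n)-(q-2)p^2\ge p^2-q^2>n$. Hence $\dim\mathcal F=q$ and $Q_1=Q$.

It follows that $C_s$ and $C'_s$ consist of scalars, so $C$ and $C'$ are local. Their radicals map each term of $V\supset P\oplus Q\supset Q\supset0$ into the next, so they have cube zero. The space $Cv$ maps onto $\bar V$ and contains $aa_1v=\mu(\bar av,\bar a_1v)$ for all $a,a_1\in J$. Thus $Cv=V$, and likewise $C'v=V$. Since the two algebras commute, evaluation at $v$ is injective on each. So $\dim C=\dim C'=n$.

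\smallskip
\textbf{Step 5.} We finish the count. Suppose that a nonscalar $\gamma\in\GL(P)$ preserves $\mathcal F$. Let $r\ge1$ be the least rank of $\gamma-c$, for $c\in\Omega$. Then $P$ is generated by $p-r$ vectors over $\Omega[\gamma]$. For a bilinear form $h$, put $(\gamma^*h)(x,y)=h(\gamma x,\gamma y)$. If $\gamma^*h=ch$, then $h(\gamma x,y)=c\,h(x,\gamma^{-1}y)$, so $h$ is determined by the linear forms $h(x,\cdot)$ at the generators $x$. Every eigenspace of $\gamma^*$ therefore has dimension at most $p(p-r)$.

Choose a Jordan basis $h_1,\dots,h_q$ for $\gamma^*$ on $\mathcal F$, so that $(\gamma^*-c_i)h_i\in\{0,h_{i-1}\}$. Choose the basis of $P$ so that $h_1$ costs at most $n$. Make $h_1$, $\gamma$ and the $c_i$ known, at cost $O(nr)$. Then each of $h_2,\dots,h_q$ in turn lies in a known affine space of dimension at most $p(p-r)$. Hence
\[ \tau\le(q-1)p(p-r)+O(nr), \]
which by \eqref{e.gap} is less than $M(n)$.

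So there is no such $\gamma$. The $\PGL(P)$-orbit of $\mathcal F$ thus has dimension $p^2-1$, inside a Grassmannian of dimension $q(p^2-q)$.

We now use the following observation. If $Z$ is a $k$-variety and $O\subset Z_\Omega$ is irreducible and locally closed, then $O$ has a point of cost at most $\dim Z-\dim O$. To see this we may assume that $Z$ is irreducible and affine. The case $\dim O=0$ is clear. Otherwise some function in $k[Z]$ is nonconstant on $O$. It omits only finitely many values there, so it takes a value in $k$. Passing to this level set lowers both dimensions by one, and we conclude by induction.

Applying the observation to the orbit of $\mathcal F$, we obtain
\[ \tau\le q(p^2-q)-(p^2-1)=(q-1)(p^2-q-1)\le M(n). \]
This proves the proposition, and with it Theorem~\ref{thm.moduli}.
\end{proof}

\end{document}
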